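\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\hw}{\hat w}
\newcommand{\bW}{{\bf W}}
\newcommand{\bV}{{\bf V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\e}{\epsilon}
\newcommand{\hd}[1]{\bigskip\noindent{\bf #1}}
\begin{document}

\centerline{\bf Stabilizing Chain of KP: Matrix Version}
\centerline{\bf and Convergence of the Kontsevich Tau Functions}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dickey's stabilizing chain is a sequence of coupled KP hierarchies. It has solutions whose tau functions tend to a limit as formal series, the main example coming from the Kontsevich integral. We write the chain as a hierarchy of Toda type for infinite matrices, a problem Dickey left open. We then express the error of stabilization as a Fredholm determinant on an interval. With its help we prove that the Kontsevich chain of any order $n$, although built from divergent series, converges as a sequence of holomorphic functions. The convergence holds for all $t_1,\dots,t_n$ and for $t_{n+1}$ in a sector of angle $2\pi/n$, at an explicit geometric rate. The rate, the sector and the number of times cannot be improved.
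\end{abstract}

\hd{0. Introduction.}

\medskip
The Kontsevich integrals [2,3] over matrices of size $N=1,2,\dots$ give rise to a sequence of Wronskian tau functions $\tau_N$ of the KP hierarchy. Dickey [1] found an integrable system which ties such a sequence together, the stabilizing chain, and described its solutions. Two questions remained. The first, raised in [1], is whether the chain has a matrix version, as the modified KP hierarchy has in the 1-Toda lattice. The second concerns the limit $\tau$ of the sequence. Stabilization says only that each Taylor coefficient of $\tau_N$ is eventually constant. Do the functions $\tau_N$ converge, where, and how fast?

On the first question, Svinin [4] included the chain in a two-dimensional lattice of KP hierarchies, still written with pseudo-differential operators. On the second, Cafasso [5] identified a subsequence of the $\tau_N$ with block Toeplitz determinants and obtained its convergence from the Szeg\H o--Widom theorem, for Gelfand--Dickey points of the Segal--Wilson Grassmannian. The Kontsevich point is not one of them, since its symbol diverges. Cafasso and Wu [6] treated such points by a Borodin--Okounkov formula [8,9], as an identity of formal series. Bertola and Cafasso [7] proved an analytic limit theorem for $n=2$, but for a different sequence: the integrals themselves, at specially chosen eigenvalues depending on $N$. In the chain the times are independent variables.

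Here both questions are answered. The matrix version is Proposition 2.2. The main result is Theorem 4.3. For the Kontsevich chain of order $n$, set $t_k=0$ for $k>n+1$ and put $s=1-\frac{n+1}{n}t_{n+1}$. Then $\tau_N\to\tau$ locally uniformly for all $t_1,\dots,t_n$ and $|\arg s|<\pi/n$, and the error decays at the exponential rate of
\[
\left(\frac{|s-1|}{\min_\pm|s-e^{\pm2\pi i/n}|}\right)^{N/(n+1)}.
\]
This rate is attained, and the sequence is unbounded near every boundary point of the sector. If one more time is admitted, even $\tau_1$ diverges.

The proof rests on a formula for $\tau_N/\tau$ as a determinant on the segment joining $0$ to $t$ (Sect.~3). After a Borel transformation its kernel is made of remainders of Taylor series, which can be continued and estimated beyond the discs of convergence (Sect.~4). Several tools are borrowed. Flags of subspaces were used for the discrete KP hierarchy in [10]. The first step of Sect.~3.2 follows the proof of the Borodin--Okounkov formula in [9,6]. The Borel transformation of saddle point expansions is classical [13]; for Airy-type series see also [14]. The Appendix derives, in the form we need, the description of the wave functions by the Kac--Schwarz operator [11] and a deformed potential [12].

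\hd{1. Preliminaries. The chain and its Kontsevich solution.}

\hd{1.1.} Let $\p_k=\p/\p t_k$ and $\p=\p_1$. The chain consists of operators
\[
\hw_N=1+w_{N1}\p^{-1}+\dots+w_{NN}\p^{-N},\qquad w_{NN}\ne0,
\]
and functions $u_N$, $v_{N+1}$ such that
\[(\p+u_N)\hw_N=(\p+v_{N+1})\hw_{N+1},\tag{a}\]
\[\p_k\hw_N=-(L_N^k)_-\hw_N,\qquad L_N=\hw_N\p\hw_N^{-1}.\tag{b}\]
The coefficients of $\p^{-N-1}$ and $\p^0$ in (a) give
\[v_{N+1}=-\p\ln w_{N+1,N+1},\qquad u_N=v_{N+1}+w_{N+1,1}-w_{N1}.\tag{1.1.1}\]
The definition in [1] also lists evolution equations for $u_N$ and $v_{N+1}$. They follow from (1.1.1) and (b), see [1, Sects.~2.2, 3.2], so we omit them. We include the term $\hw_0=1$, for which (a) merely defines $u_0$ and $v_1$.

\hd{1.2.} Let $H=\CC((z^{-1}))$ and $H_-=z^{-1}\CC[[z^{-1}]]$. We write $[z^j]f$ for a coefficient of $f$, $f_+$ for its polynomial part, and $\langle f,g\rangle=[z^{-1}]fg$. Put $\xi=\sum t_kz^k$ and $e^\xi=\sum p_k(t)z^k$. The weight of $t_k$ is $k$.

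Take any series $g_i=z^i(1+O(z^{-1}))$, $i\ge0$, and let $\cW$ be their span. The Wronskians of the functions $[z^{N-1}]e^\xi g_i$, $i<N$, give a solution of the chain [1, Sect.~3.3]. Its tau functions are
\[\tau_N=\det\big([z^j]e^\xi g_i\big)_{0\le i,j<N},\qquad\tau_0=1.\tag{1.2.1}\]
They depend only on $\cW$, since two such bases differ by a unitriangular transformation. The terms of any fixed weight are the same for all large $N$ [3,1], which defines the stable limit $\tau$. Conversely, $\tau_N$ is the part of the Schur expansion of $\tau$ with at most $N$ rows (cf.~[15, Sect.~3.3.2]).

\hd{1.3.} Fix $n\ge2$ and put
\[q=n+1,\qquad\zeta=\frac nq z^q,\qquad P(m)=\frac{qm-m^q}{n}.\]
Let $f_k(\zeta)=\sum_{j\ge0}c_{kj}\zeta^{-j}$ be the formal saddle point expansion at $m=1$ of
\[\sqrt{q\zeta/2\pi}\int m^ke^{\zeta(P(m)-1)}dm.\]
Explicitly, let $m(y)$ be a holomorphic germ with $P(m(y))=1-y^2$, $m(0)=1$. Then
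\[c_{kj}=\frac{\Gamma(j+1/2)}{\sqrt\pi}\,[y^{2j}]h_k(y),\qquad h_k(y)=\frac{m(y)^km'(y)}{m'(0)}.\tag{1.3.1}\]
In particular $c_{k0}=1$. Since $P'=\frac qn(1-m^n)$ and $P=m+mP'/q$, integration by parts gives
\[f_n=f_0,\qquad f_{k+1}=f_k+f_k'+\frac{2k+1-n}{2q\zeta}f_k.\tag{1.3.2}\]
The {\em Kontsevich chain of order $n$} is (1.2.1) with $g_k=z^kf_k(\zeta)$. These $g_k$ are the series denoted by $D^kf_0$ in [1, Sect.~A.3]. The substitution $t_k=\frac1k\sum_{i=1}^N\lambda_i^{-k}$ turns $\tau_N$ into the expansion of the generalized Kontsevich integral of size $N$ [3,1].

\hd{2. Matrix version of the chain.}

\hd{2.1.} In this section the coefficients lie in any field $\FF$ with commuting derivations $\p_k$. Let $\hw_N$ have the form of Sect.~1.1, with no equations imposed yet. We identify $\hw_N$ with its symbol $\sum_lw_{Nl}z^{-l}$ in $\cM=\FF[z,z^{-1}]$, and an element of $\cM$ with the row of its coefficients.

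Let $\bW$ be the matrix with rows $\hw_0,\hw_1,\dots$; its columns are labelled by all $j\in\mathbb Z$. Let $\Lambda_{jj'}=\delta_{j+1,j'}$, so that $f\Lambda=zf$. We consider right inverses
\[\bV=(V_{ji})_{j\in\mathbb Z,\;i\ge0},\qquad\bW\bV=1.\]
This condition determines the rows $j\le0$ of $\bV$ and leaves the rows $j>0$ free.

For a matrix $X=(X_{Ni})_{N,i\ge0}$, let $X_-$ be the lower triangular matrix which agrees with $X$ below the diagonal and has zero row sums. Then $X_+=X-X_-$ is upper triangular. The matrix hierarchy is
\[
\p_k\bW=-(\bW\Lambda^k\bV)_-\bW,\qquad
\p_k\bV=\Lambda^k\bV-\bV(\bW\Lambda^k\bV)_+ .\tag{2.1.1}
\]
All sums here are finite, and the right-hand sides contain no derivatives. Compared with the 1-Toda hierarchy $\p_k\bW=-(\bW\Lambda^k\bW^{-1})_-\bW$, the inverse has become a right inverse and the diagonal is split differently.

Let $E_N$ be the span of $\hw_0,\dots,\hw_{N-1}$, that is, of $1,\dots,z^{1-N}$. Given $\bV$, let $I_N\subset\cM$ be the annihilator of its first $N$ columns. Then
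\[I_N\supset I_{N+1},\qquad\cM=I_N\oplus E_N,\qquad\hw_N\in I_N.\tag{2.1.2}\]
Conversely, every flag with these properties comes from a unique $\bV$: the $i$th entry of $f\bV$ is the coefficient of $\hw_i$ in $f$ modulo $I_N$, for any $N>i$. Put $\nabla_k=\p_k+z^k$.

\hd{Lemma.} {\sl Eqs.~(2.1.1) hold if and only if every $I_N$ is invariant under every $\nabla_k$.}

\medskip
{\em Proof.} We have $(\nabla_kf)\bV=\p_k(f\bV)+f(\Lambda^k\bV-\p_k\bV)$. Hence invariance means that for each $i$ the $i$th column of $\Lambda^k\bV-\p_k\bV$ annihilates $I_{i+1}$. Equivalently,
\[\Lambda^k\bV-\p_k\bV=\bV B_k\tag{2.1.3}\]
with an upper triangular $B_k$. This certainly follows from (2.1.1).

Now assume (2.1.3). Since $\p_k\hw_N\in E_{N+1}$, we can write $\p_k\bW=-A_k\bW$ with a lower triangular $A_k$. Its row sums vanish because all $\hw_N$ have constant term 1. Differentiating $\bW\bV=1$ gives $\bW\p_k\bV=A_k$. Multiplying (2.1.3) by $\bW$, we obtain $\bW\Lambda^k\bV=A_k+B_k$, and (2.1.1) follows.

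\hd{2.2. Proposition.} {\sl The operators $\hw_N$ solve the stabilizing chain, for some $u_N$ and $v_{N+1}$, if and only if $\bW$ has a right inverse $\bV$ for which (2.1.1) holds. Such a $\bV$ is unique.}

\medskip
{\em Proof.} Left multiplication by $\p$ acts on symbols as $\nabla_1$. Eq.~(b) is equivalent to
\[\nabla_k\hw_N\in\FF[\nabla_1]\hw_N,\tag{2.2.1}\]
because $\p_k\hw_N+\hw_N\p^k=B\hw_N$ with a differential operator $B$ forces $B=(L_N^k)_+$.

Suppose that (a) and (b) hold, and put
\[I_N=\FF[\nabla_1]\hw_N+\sum_{M>N}\FF\hw_M.\]
The element $\nabla_1^j\hw_N$ has leading term $z^j$. These elements with $j\ge1$, together with all $\hw_M$, form a basis of $\cM$, so $\cM=I_N\oplus E_N$. By (a) and induction on $M$, we have $\nabla_1\hw_M\in I_N$ for $M\ge N$. Thus $I_N$ is $\nabla_1$-invariant and equals $\sum_{M\ge N}\FF[\nabla_1]\hw_M$. In particular (2.1.2) holds. The $\nabla_k$ commute, so (2.2.1) shows that they all preserve $I_N$, and the Lemma gives (2.1.1). Any other invariant flag satisfying (2.1.2) contains this one and has the same codimensions. This proves uniqueness.

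Conversely, let the flag be invariant. Choose a differential operator $B$ so that $\nabla_k\hw_N-B(\nabla_1)\hw_N$ contains only negative powers of $z$. This element lies in $I_N\cap E_{N+1}=\FF\hw_N$ and has no constant term. Hence it vanishes, which is (b). Next, $I_N=I_{N+1}\oplus\FF\hw_N$, so $(\nabla_1+u_N)\hw_N\in I_{N+1}$ for some $u_N$. With $v_{N+1}$ from (1.1.1), the element $(\nabla_1+v_{N+1})\hw_{N+1}\in I_{N+1}$ has no term in $z^{-N-1}$. Both elements lie in $z+E_{N+1}$. Their difference is in $I_{N+1}\cap E_{N+1}=0$, which is (a).

\hd{2.3.} The free rows of $\bV$ are independent initial data. Indeed, take any constant pair $\bW^0,\bV^0$ as in Sect.~2.1 and put $X=\exp(\sum t_k\Lambda^k)\bV^0$. The annihilators $I_N$ of the first $N$ columns of $X$ are $\nabla_k$-invariant. We have $\cM=I_N\oplus E_N$, and $I_N\cap E_{N+1}$ has a generator $\hw_N$ with constant term 1, since the minors involved are nonzero at $t=0$. This gives a power series solution with the chosen initial value.

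Here $\bW$ is a function of the rows $j\le0$ of $X$. So $\p^i\bW(0)$ for $i\le l$ depends only on the rows $j\le l$ of $\bV^0$. On the other hand $w_{11}=-X_{00}/X_{-1,0}$, so $\p^{l+1}w_{11}(0)$ depends on $V^0_{l+1,0}$. Therefore the chain cannot be closed into a system of ordinary differential equations for $\bW$ and finitely many of its $t_1$-derivatives. By (1.1.1), adding $u_N$ and $v_N$ does not help.

\hd{3. The error of stabilization.}

\hd{3.1.} Let $\cW$ be any subspace as in Sect.~1.2. Normalize its basis so that $g_i=z^i+\sum_{b\ge0}a_{ib}z^{-b-1}$. Put $\cW^+=\cW$ and let $\cW^-$ be its orthogonal complement, spanned by $z^b-\sum_ia_{ib}z^{-i-1}$. The decompositions
\[H[[t]]=\cW^\pm[[t]]\oplus e^{\mp\xi}H_-[[t]]\tag{3.1.1}\]
hold at $t=0$, and hence in all orders in $t$. So there are unique wave functions
\[\psi_a^\pm\in\cW^\pm[[t]],\qquad(e^{\pm\xi}\psi_a^\pm)_+=z^a,\qquad a\ge0.\]
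Let $\phi_i$ be the component of $z^i$ in $\cW^+[[t]]$.

\hd{Lemma.} {\sl For $i,j\ge0$ we have $[z^j]\phi_i=\delta_{ji}+K_{ji}$, where}
\[K_{ji}=\int_0^1\sum_{a,b\ge0}t_{a+b+1}\,[z^j]\psi_a^+(\theta t)\cdot[z^{-i-1}]\psi_b^-(\theta t)\,d\theta.\tag{3.1.2}\]

{\em Proof.} Write $z^i=\phi_i+e^{-\xi}f$ with $f\in H_-[[t]]$. Pairing with $\psi_b^-$ gives $[z^{-b-1}]f=[z^{-i-1}]\psi_b^-$. Differentiating gives $(e^\xi\p_k\phi_i)_+=(z^kf)_+$. Since $\p_k\phi_i\in\cW^+[[t]]$, it follows that
\[\p_k\phi_i=\sum_{a+b=k-1}\psi_a^+\cdot[z^{-i-1}]\psi_b^-.\]
At $t=0$ we have $\phi_i=g_i$. It remains to integrate along the path $\theta t$.

\hd{3.2.} For $\theta,\theta'\in[0,1]$ put
\[
J_N^{bc}(\theta,\theta')=\sum_{i\ge N}[z^{-i-1}]\psi_b^-(\theta t)\cdot[z^i]\psi_c^+(\theta't),\qquad
Q_N^{ac}=\sum_{b\ge0}t_{a+b+1}J_N^{bc}.
\]
Let $\Delta_N=\det(1+Q_N)$ be the Fredholm determinant of this matrix kernel:
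\[
\Delta_N=\sum_{\nu\ge0}\frac1{\nu!}\sum_{a_1,\dots,a_\nu\ge0}\int_{[0,1]^\nu}
\det\big(Q_N^{a_ia_j}(\theta_i,\theta_j)\big)_{i,j=1}^\nu\,d\theta_1\cdots d\theta_\nu.\tag{3.2.1}
\]
These are well defined formal series, since $[z^i]\psi_c^+$ has only terms of weight $\ge i-c$ and $Q_N^{ac}$ only terms of weight $>a$.

\hd{Proposition.} {\sl For every $\cW$ and every $N\ge0$ we have $\tau_N=\tau\Delta_N$.}

\medskip
{\em Proof.} Put $M_{ji}=[z^j]\,e^{-\xi}(e^\xi g_i)_+$ for $i,j\ge0$. Multiplication by $e^{-\xi}$ is lower unitriangular, so the leading principal minors of $M$ are the $\tau_N$. Since $g_i-z^i\in H_-$, the $j$th row of $M-1$ has only terms of weight $>j$. Further, $\phi_i=\sum_j(\delta_{ji}+K_{ji})g_j$ and $(e^\xi\phi_i)_+=e^\xi z^i$. Hence $M(1+K)=1$.

Work modulo terms of weight $>l$, where $l\ge N$. Then $M$ and $1+K$ are block triangular, with mutually inverse blocks of size $l$ in the upper left corner and the unit matrix in the lower right one. Jacobi's theorem on complementary minors applies to these finite blocks. As $l$ is arbitrary,
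\[\tau_N=\tau\det(\delta_{ji}+K_{ji})_{i,j\ge N}.\]
By (3.1.2), the matrix $(K_{ji})_{i,j\ge N}$ is a product $AB$, with intermediate variable $(a,\theta)$ and $A_{j,(a,\theta)}=[z^j]\psi_a^+(\theta t)$. The product $BA$ is $Q_N$. The traces of $(AB)^\nu$ and $(BA)^\nu$ are equal for all $\nu$, so the logarithms of the two determinants coincide.

\hd{4. Convergence of the Kontsevich chain.}

\hd{4.1.} From now on $\cW$ is the subspace of Sect.~1.3 and $t_k=0$ for $k>q$. We use the coordinates $(t_1,\dots,t_n,s)$, where $s=1-\frac qnt_q$, so that $t_qz^q=(1-s)\zeta$. Let $\omega=e^{2\pi i/n}$ and
\[
d(s)=\min_{0<j<n}|s-\omega^j|,\qquad\rho(s)=\frac{|s-1|}{d(s)},\qquad
\Sigma=\{\rho<1\}=\{s\ne0:|\arg s|<\pi/n\}.
\]
Let $\Omega$ be the plane cut along the rays $\{1+x(\omega^j-1):x\ge1\}$, $0<j<n$. A convex set which contains 1 and none of $\omega,\dots,\omega^{n-1}$ lies in $\Omega$. In particular $\overline\Sigma\subset\Omega$. Introduce the Borel transforms
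\[b_k(\sigma)=\sum_{j\ge0}c_{kj}\frac{(1-\sigma)^j}{j!}.\]

\hd{Lemma.} {\sl The functions $b_k$ are holomorphic in $\Omega$, and on each compact subset $|b_k|\le C^{k+1}$ with $C$ independent of $k$. The Taylor series of $b_0$ at $\sigma\in\Sigma$ has radius of convergence exactly $d(\sigma)$.}

\medskip
{\em Proof.} The critical points of $P$ are $\omega^j$, $0\le j<n$. They are simple, and $P(\omega^j)=\omega^j$. In the star-shaped domain $\{y:1-y^2\in\Omega\}$ the number $1-y^2$ is a critical value only for $y=0$. So $m(y)$ continues along rays to a holomorphic function in this domain, and $|h_k|\le C^{k+1}$ on compact subsets. The first assertion now follows from the first of the formulas
\[
b_k(1-y^2)=\frac1\pi\int_0^\pi h_k(y\cos x)\,dx,\qquad
\frac{h_0(y)+h_0(-y)}2=\frac d{dy}\int_0^1y\,b_0\big(1-y^2(1-x^2)\big)\,dx.
\]
Both are checked term by term with (1.3.1).

The open disc with centre $\sigma\in\Sigma$ and radius $d(\sigma)$ contains 1, so it lies in $\Omega$. Suppose that $b_0$ extends to a larger concentric disc. This disc contains a closed chord $[1,\omega^j]$ with $0<j<n$. By the second formula,
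\[
\frac{h_0(y)+h_0(-y)}2=\frac y{m'(0)}\left(\frac1{P'(m(-y))}-\frac1{P'(m(y))}\right)\tag{4.1.1}
\]
then stays bounded as $1-y^2\to\omega^j$ along the chord. We show that it does not.

By Rouch\'e's theorem, for $|w|<1$ the equation $P(m)=w$ has exactly one root $m_0(w)$ in the unit disc. Also, $P$ is injective on the closed unit disc, because
\[P(m_1)-P(m_2)=\frac{m_1-m_2}n\Big(q-\sum_{i=0}^nm_1^im_2^{n-i}\Big)\]
and the last factor vanishes there only if all $q$ terms equal 1. Hence $m_0(w)$ tends to 1 and to $\omega^j$ at the two ends of the chord. So $m_0$ is one of the two distinct roots $m(\pm y)$, and the corresponding term of (4.1.1) tends to infinity. If the other root tends to a noncritical point, its term stays bounded. Otherwise it tends to the same simple critical point $\omega^j$, and the two values of $P'$ are asymptotically opposite. In both cases (4.1.1) is unbounded.

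\hd{4.2.} It is proved in the Appendix that for $0\le a\le n$
\[\psi_a^\pm=\sum_{k\ge0}e_{ak}^\pm(t)\,z^ke^{\pm(s-1)\zeta}f_k(\pm s\zeta).\tag{4.2.1}\]
The coefficients are holomorphic for $s\ne0$, and on compact sets
\[|e_{ak}^\pm|\le C^{k+1}k^{-k/n}\qquad(0^0=1).\tag{4.2.2}\]
Their order of vanishing at $t=0$ tends to infinity with $k$, and $e^\pm_{ak}=\delta_{ak}$ when $t_1=\dots=t_n=0$.

Let $S\subset\CC^n\times\Sigma$ be compact and let $\max_S\rho<\rho_1<1$. For $\rho_0<1$ the set $\{\rho\le\rho_0\}$ is an intersection of discs containing 1. So we may enlarge $S$, without changing $\max_S\rho$, to contain the segment from $0$ to each $t\in S$. Choose $\eta>0$ so that
\[r(s)=|s-1|+\eta\quad\text{and}\quad R(s)=d(s)-\eta\quad\text{satisfy}\quad r\le\rho_1R\ \text{ on }S.\]
Denote by $s'$ and $s''$ the values of $s$ at $\theta t$ and $\theta't$. Both lie on the segment $[1,s]$. Below, constants $C$ may depend on $n$, $S$ and $\eta$, but not on $N$, $\theta$, $\theta'$ or the summation indices.

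\hd{Lemma.} {\sl For $b,c\le n$, the series $J_N^{bc}(\theta,\theta')$ is the Taylor series of a function holomorphic in $\CC^n\times\Sigma$ and jointly continuous in $t,\theta,\theta'$. On $S$,}
\[|J_N^{bc}(\theta,\theta')|\le C\big(r(s'')/R(s')\big)^{N/q}.\]

{\em Proof.} Insert (4.2.1) in the definition of $J_N^{bc}$. Only the pairs $k,k'$ with integer $h=(k+k'+1)/q$ contribute, and
\[
J_N^{bc}=\sum_{k,k'}e_{ck}^+(\theta't)\,e_{bk'}^-(\theta t)\,(q/n)^h\,T_{kk'},\qquad
T_{kk'}=\sum_{l\ge(N-k)/q}\alpha_l\beta_{l+h},\tag{4.2.3}
\]
where
\[\alpha_l=[\zeta^l]\,e^{(s''-1)\zeta}f_k(s''\zeta),\qquad\beta_l=[\zeta^{-l}]\,e^{(1-s')\zeta}f_{k'}(-s'\zeta).\]
Note that $l+h>0$ in every term. Put $F(\sigma)=b_k(\sigma/s'')$ and $G(\sigma)=b_{k'}(\sigma/s')$. Comparing power series, we find for $l\ge0$
\[
\beta_l=G^{(l)}(1),\quad\alpha_{-l}=(-1)^lF^{(l)}(1),\quad
\alpha_l=\frac{(s''-1)^l}{l!}-\int_1^{s''}\frac{(\sigma-1)^l}{l!}F'(\sigma)\,d\sigma.\tag{4.2.4}
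\]
Let $L$ be the least nonnegative integer with $L\ge(N-k)/q$, and consider the Taylor remainder
\[\cR(\sigma)=G^{(h)}(\sigma)-\sum_{0\le l<L}G^{(h+l)}(1)\frac{(\sigma-1)^l}{l!}.\]
For $s$ near 1 the series $T_{kk'}$ converges uniformly, and (4.2.4) gives
\[
T_{kk'}=\cR(s'')-\int_1^{s''}\cR(\sigma)F'(\sigma)\,d\sigma+\sum_{(N-k)/q\le l<0}\alpha_l\beta_{l+h}.\tag{4.2.5}
\]
If $s\in\Sigma$, the ratio of any two points of $[1,s]$ lies in $\Sigma$. So the right-hand side is holomorphic for $s\in\Sigma$ and continuous in $s,\theta,\theta'$.

To estimate it on $S$, let
\[Z=[1,s]\cup\{w:|w-1|\le R(s')\}.\]
The disc contains $s'$. It contains none of the points $s'\omega^j$, $0<j<n$, since $|s'\omega^j-1|\ge d(s')$. Hence $Z/s'\subset\Omega$, and the union of these sets over all $t\in S$ and $\theta$ is compact. By Lemma 4.1 there is a fixed $\eta'>0$ such that $G$ is holomorphic and bounded by $C^{k'+1}$ in the $3\eta'$-neighbourhood of $Z$. Likewise $F$ is bounded by $C^{k+1}$ in the $3\eta'$-neighbourhood of $[1,s]$.

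Let $\Gamma$ be the boundary of the $\eta'$-neighbourhood of $Z$. It has bounded length. For $\sigma\in[1,s'']$, Cauchy's form of the remainder is
\[\cR(\sigma)=\frac1{2\pi i}\oint_\Gamma G^{(h)}(w)\left(\frac{\sigma-1}{w-1}\right)^L\frac{dw}{w-\sigma}.\]
This holds whether or not the Taylor series converges at $\sigma$. Here $|\sigma-1|\le r(s'')$, while on $\Gamma$
\[|w-1|\ge R(s'),\qquad|w-\sigma|\ge\eta',\qquad|G^{(h)}(w)|\le C^{k'+h}h!.\]
Write $x=r(s'')/R(s')$. The first two terms of (4.2.5) are then at most $C^{k+k'+1}h!\,x^L$. The last sum is empty unless $L=0$. It has fewer than $h$ terms, and by Cauchy's inequalities each is at most $C^{k+k'+1}|l|!\,(h-|l|)!\le C^{k+k'+1}h!$. So it obeys the same bound.

The number $x$ lies between two positive constants, and $|L-N/q|\le k/q+1$. Also $h!\le C^{k+k'+1}k^{k/q}(k')^{k'/q}$. Therefore
\[|T_{kk'}|\le C^{k+k'+1}k^{k/q}(k')^{k'/q}\,x^{N/q}.\]
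Since $q>n$, the series $\sum_kC^kk^{k/q-k/n}$ converges. By (4.2.2), the sum over $k,k'$ in (4.2.3) converges uniformly on $S$ and has the required bound. As $S$ is arbitrary, the sum is holomorphic in $\CC^n\times\Sigma$, and its Taylor series can be computed term by term.

\hd{4.3. Theorem.} {\sl For the Kontsevich chain of any order $n\ge2$ the following holds.

(i) Each $\tau_N$ converges near $t=0$ and extends holomorphically to $\CC^n\times\Omega$. The stable limit $\tau$ extends to a holomorphic function without zeros in $\CC^n\times\Sigma$.

(ii) $\tau_N\to\tau$ locally uniformly in $\CC^n\times\Sigma$. For compact sets $S_1\subset\CC^n$ and $S_2\subset\Sigma$,
\[\limsup_{N\to\infty}\ \max_{S_1\times S_2}\left|\frac{\tau_N}\tau-1\right|^{1/N}\le\max_{S_2}\rho^{1/(n+1)}.\tag{4.3.1}\]
Equality holds if $0\in S_1$ and $S_2$ is the closure of a nonempty open set.

(iii) The functions $\tau_N(0,\dots,0,s)$ are not uniformly bounded in any neighbourhood of any boundary point of $\Sigma$.

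(iv) If any further time $t_k$, $k>n+1$, is retained, the series $\tau_1$ converges in no neighbourhood of the origin.}

\medskip
{\em Proof of (i) and of the inequality (4.3.1).} An entry of (1.2.1) equals
\[[z^j]e^\xi g_i=\sum_kp_k(t_1,\dots,t_n,0,\dots)\,(-q/n)^l\,b_i^{(l)}(s),\qquad l=\frac{i+k-j}q.\]
The sum is over those $k\ge0$ for which $l$ is an integer, and for $l<0$ the symbol $b_i^{(l)}$ means the iterated integral from 1. By Cauchy's inequalities, on compact subsets of $\CC^n\times\Omega$ we have $|p_k|\le C^{k+1}k^{-k/n}$ and, for fixed $i$ and $l\ge0$, $|b_i^{(l)}|\le C^{l+1}l!$. So the sum converges there uniformly, and $\tau_N$ is holomorphic.

Now turn to (3.2.1). Only indices $a_i\le n$ occur, since $Q_N^{ac}=0$ for $a>n$. Let $s_i$ be the value of $s$ at $\theta_it$. Multiply the $(i,j)$ entry by $(r(s_i)/r(s_j))^{N/q}$, which does not change the determinant. By Lemma 4.2 the new entry is at most
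\[C\big(r(s_i)/R(s_i)\big)^{N/q}\le C\rho_1^{N/q}\]
on $S$. Hadamard's inequality bounds the $\nu$th term of (3.2.1) by $\nu^{\nu/2}(C\rho_1^{N/q})^\nu/\nu!$. Thus every $\Delta_N$ is holomorphic in $\CC^n\times\Sigma$, and on $S$
\[
\Delta_N=1+\Theta_N+O(\rho_1^{2N/q}),\qquad
\Theta_N=\sum_a\int_0^1Q_N^{aa}(\theta,\theta)\,d\theta=O(\rho_1^{N/q}).\tag{4.3.2}
\]
Proposition 3.2 gives $\tau\Delta_0=1$ and $\tau_N\Delta_0=\Delta_N$ as formal series. The second identity then holds throughout $\CC^n\times\Sigma$. Since $\Delta_N\to1$, the function $\Delta_0$ has no zeros. So $1/\Delta_0$ is the required extension of $\tau$, and $\tau_N/\tau=\Delta_N$. Letting $\rho_1$ decrease to $\max_S\rho$, we get (4.3.1).

\medskip
{\em Proof of equality in (4.3.1).} Put $t_1=\dots=t_n=0$. Then (4.2.1) has the single term $k=a$, and
\[\p_q(\Theta_N-\Theta_{N+1})=\sum_{a+b=n}[z^N]\psi_a^+\cdot[z^{-N-1}]\psi_b^-.\]
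For $N=ql$ only $a=0$, $b=n$ contributes. Since $f_n=f_0$, we obtain
\[\frac d{ds}(\Theta_{ql}-\Theta_{ql+1})=-\alpha_l\beta_{l+1},\]
where $\alpha_l$ and $\beta_{l+1}$ are given by (4.2.4) with $s'=s''=s$ and $F(\sigma)=G(\sigma)=b_0(\sigma/s)$. By analytic continuation this holds in all of $\Sigma$.

Fix an interior point $s\ne1$ of $S_2$. By (4.2.4), $\alpha_l=(1+O(1/l))(s-1)^l/l!$. By Lemma 4.1 the Taylor series of $G$ at 1 has radius $|s|\,d(1/s)=d(s)$. The Cauchy--Hadamard formula gives
\[\limsup_{l\to\infty}|\alpha_l\beta_{l+1}|^{1/l}=\rho(s).\]
Apply (4.3.2) on a disc around $s$ so small that one can take $\rho_1^2<\rho(s)$. By Cauchy's inequality the derivative of the error term is negligible, so at the point $s$
\[\limsup_{l\to\infty}\Big|\frac d{ds}(\Delta_{ql}-\Delta_{ql+1})\Big|^{1/l}=\rho(s).\]
By Cauchy's inequality again, the left-hand side of (4.3.1) is at least $\rho(s)^{1/q}$. Such points $s$ are dense in $S_2$, which proves the equality.

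\medskip
{\em Proof of (iii).} Suppose that the functions are uniformly bounded in a disc $B\subset\Omega$ centred at a boundary point $s_*$ of $\Sigma$. By (ii), the differences $\tau_{N+1}-\tau_N$ decay geometrically on a small closed disc in $B\cap\Sigma$. By the two-constants theorem they are $O(c^N)$, for some $c<1$, on the disc $B'$ concentric with $B$ and of half its radius. Hence $\tau_N-\tau=O(c^N)$ in $B'\cap\Sigma$. But $\rho(s_*)=1$, so $B'\cap\Sigma$ contains a closed disc on which $\rho^{1/q}>c$. This contradicts the equality in (4.3.1).

\medskip
{\em Proof of (iv).} We have $\tau_1=\sum_jc_{0j}(q/n)^jp_{qj}(t)$. Write $qj=kl+a$ with $0\le a<k$. The coefficient of $t_1^at_k^l$ in $\tau_1$ is $c_{0j}(q/n)^j/(a!\,l!)$. Lemma 4.1 with $\sigma=1$ shows that $|c_{0j}|\ge c^jj!$ for some $c>0$ and infinitely many $j$. Since $l\le qj/k$ and $q<k$, these coefficients grow faster than any exponential of $l$. The theorem is proved.

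\hd{4.4.} For $n=2$, the case of [2], the domain of convergence is the half-space ${\rm Re}\,t_3<2/3$, and $\rho=|s-1|/|s+1|$. The limit is the familiar function $s^{-1/24}\exp(t_1^3/(12s))$. It continues across the line ${\rm Re}\,s=0$ at every point except $s=0$, and so does each $\tau_N$. By (iii), the convergence nevertheless stops at this line. Part (iv) is a finite $N$ counterpart of the divergence of the Witten--Kontsevich series itself in the higher times, for which see [16].

\hd{Appendix. The wave functions of the Kontsevich chain.}

\hd{A.1.} We prove (4.2.1) and the properties of its coefficients. Let $\e=\pm1$ and
\[\delta=\frac1{nz^n}\Big(z\frac d{dz}-\frac{n-1}2\Big),\qquad D=D_\e=z+\e\delta.\]
Then $[D,z^n]=\e$, and $D_+$, $D_-$ are adjoint with respect to $\langle\,,\rangle$. Put
\[\gamma_k=(sz)^ke^{\e(s-1)\zeta}f_k(\e s\zeta)\in H[[t]].\]
Eqs.~(1.3.2) say that
\[D\gamma_k=\gamma_{k+1},\qquad s^{-n}D^n\gamma_0=z^n\gamma_0.\tag{A.1.1}\]
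Let $g_k^\e$ be $\gamma_k$ at $s=1$, so that $g_k^+$ is the series $g_k$ of Sect.~1.3. The commutation relation gives $(D_+^n-z^n)g_{k+1}^+=(k+1)g_k^+$. Pair this with $g_0^-$, which is annihilated by $D_-^n-z^n$. We get $\langle g_k^+,g_0^-\rangle=0$, and hence $\langle g_k^+,g_l^-\rangle=\langle g_{k+l}^+,g_0^-\rangle=0$. As $g_l^-$ has leading term $z^l$, these series span $\cW^-$. For both signs, therefore, $\cW^\e$ is spanned by the $g_k^\e$ and is invariant under $D$.

\hd{A.2.} Let $\cA=\CC[t_1,\dots,t_n,s,s^{-1}]\subset\CC[[t]]$. We have
\[\tilde D=e^{\e\xi}De^{-\e\xi}=\mu+\e\delta,\qquad\mu=sz-\frac1n\sum_{k=1}^nkt_kz^{k-n}.\]
There is a unique polynomial $Y\in\cA[m]$ with $Y(\mu)=z^n+O(z^{-1})$. Write it as $Y=s^{-n}m^n+U'(m)$, where $\deg U\le n$ and $U(0)=0$. Then $U=0$ when $t_1=\dots=t_n=0$. In fact $Y(\mu)=z^n+O(z^{-2})$. Indeed, $Y(\mu)\,d\mu/dz$ has no residue because it is a derivative, and $z^nd\mu/dz$ has none because $\mu$ has no term in $z^{-n}$.

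Expand $Y(\tilde D)$ in products of $\mu$ and $\delta$. The operator $\delta$ lowers the degree by $n$, and $\sum_{i=0}^{n-1}z^{n-1-i}\delta z^i=d/dz$. Hence
\[(Y(\tilde D)-z^n)\,z^j=\e s^{-1}jz^{j-1}+O(z^{j-2}),\]
with coefficients in $\cA$. So this operator annihilates a unique series $\chi\in1+z^{-1}\cA[[z^{-1}]]$. At $t=0$ its kernel in $H$ is spanned by $\chi|_{t=0}$. By induction on the degree in $t$, its kernel in $H[[t]]$ is $\CC[[t]]\chi$. Thus every solution of
\[Y(D)\psi=z^n\psi\tag{A.2.1}\]
in $H[[t]]$ is a multiple of $e^{-\e\xi}\chi$.

\hd{A.3.} If $\Phi(m)$ is a polynomial whose coefficients vanish at $t=0$, then
\[e^{-\e\Phi(D)}z^ne^{\e\Phi(D)}=z^n-\Phi'(D).\]
Together with (A.1.1), this gives two solutions of (A.2.1).

The first is $e^{-\e\Phi(D)}g_0^\e$ with $\Phi=U+(s^{-n}-1)m^q/q$. It lies in $\cW^\e[[t]]$ and is nonzero at $t=0$. Hence $e^{-\e\xi}\chi\in\cW^\e[[t]]$, that is, $\psi_0^\e=e^{-\e\xi}\chi$.

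The second is $e^{-\e U(D)}\gamma_0$. It equals $\kappa\psi_0^\e$ for some $\kappa\in\CC[[t]]$, and $\kappa=1$ when $t_1=\dots=t_n=0$. Multiply this equality by $e^{\e\xi}$, apply $\p_k$ with $k\le n$, and take the coefficient of $z^0$. The result is
\[\p_k\ln\kappa=\e\,[z^0]\big(z^k-(\p_kU)(\tilde D)\big)\chi\in\cA.\]
Therefore $\ln\kappa\in\cA$.

Finally, $\tilde D^a\chi$ has coefficients in $\cA$ and leading term $s^az^a$. So $\psi_a^\e=\pi_a(D)\psi_0^\e$ for a polynomial $\pi_a\in\cA[m]$ of degree $a$. This yields (4.2.1), with
\[\sum_ke_{ak}^\e m^k=\kappa^{-1}\pi_a(sm)\,e^{-\e U(sm)}.\]
The right-hand side is holomorphic for $s\ne0$, and for $t$ in a compact set it is at most $Ce^{C|m|^n}$. Cauchy's inequality on the circle $|m|^n=k$ gives (4.2.2). The coefficient $e^\e_{ak}$ vanishes at $t=0$ to order at least $(k-a)/n$. When $t_1=\dots=t_n=0$ and $a\le n$, we have $(e^{\e\xi}\gamma_a)_+=s^az^a$. Then $\pi_a=(m/s)^a$ and $e_{ak}^\e=\delta_{ak}$, as stated in Sect.~4.2.

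\hd{References.}

\begin{enumerate}
\item Dickey, L. A., Chains of KP, semi-infinite 1-Toda lattice hierarchy and Kontsevich integral, J. Appl. Math., 1, 175--193, 2001; arXiv:nlin/0010054 (section numbers refer to the arXiv version)

\item Kontsevich, M., Intersection theory on the moduli space of curves and the matrix Airy function, Comm. Math. Phys., 147, 1--23, 1992

\item Itzykson, C. and Zuber, J.-B., Combinatorics of the modular group II. The Kontsevich integrals, Int. J. Mod. Phys. A, 7, 5661--5705, 1992

\item Svinin, A. K., A remark on Dickey's stabilizing chain, arXiv:1103.2186

\item Cafasso, M., Block Toeplitz determinants, constrained KP and Gelfand--Dickey hierarchies, arXiv:0711.2248

\item Cafasso, M. and Wu, C.-Z., Borodin--Okounkov formula, string equation and topological solutions of Drinfeld--Sokolov hierarchies, arXiv:1505.00556

\item Bertola, M. and Cafasso, M., The Kontsevich matrix integral: convergence to the Painlev\'e hierarchy and Stokes' phenomenon, arXiv:1603.06420

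\item Borodin, A. and Okounkov, A., A Fredholm determinant formula for Toeplitz determinants, Integral Equations Operator Theory, 37, 386--396, 2000

\item Basor, E. and Widom, H., On a Toeplitz determinant identity of Borodin and Okounkov, Integral Equations Operator Theory, 37, 397--401, 2000

\item Adler, M. and van Moerbeke, P., Vertex operator solutions to the discrete KP-hierarchy, Comm. Math. Phys., 203, 185--210, 1999

\item Kac, V. and Schwarz, A., Geometric interpretation of the partition function of 2D gravity, Phys. Lett. B, 257, 329--334, 1991

\item Kharchev, S., Marshakov, A., Mironov, A. and Morozov, A., Landau--Ginzburg topological theories in the framework of GKM and equivalent hierarchies, Mod. Phys. Lett. A, 8, 1047--1061, 1993

\item Berry, M. V. and Howls, C. J., Hyperasymptotics for integrals with saddles, Proc. Roy. Soc. London A, 434, 657--675, 1991

\item Eynard, B., Garcia-Failde, E., Giacchetto, A., Gregori, P. and Lewa\'nski, D., Resurgent large genus asymptotics of intersection numbers, arXiv:2309.03143

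\item Alexandrov, A. and Zabrodin, A., Free fermions and tau-functions, arXiv:1212.6049

\item Dmitrenko, A., Divergence of the Witten--Kontsevich generating series via the DVV equation, arXiv:2612.28860
\end{enumerate}

\end{document}
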